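\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Sharp stability for the characterization of split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elementary split matroids are described by hypergraphs with restricted pairwise intersections. B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi proved that they are exactly the matroids with no $U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$-minor.

We show that this theorem is the first case of a sharp bound that applies to every matroid. Suppose that $M$ has no minor $U_{0,a+1}\oplus N\oplus U_{b+1,b+1}$ in which $N$ has rank $c+1$ and is the union of two disjoint bases. Then at most $a+b+\varphi(c)$ elementary lifts and projections turn $M$ into an elementary split matroid, where $\varphi(0)=0$, $\varphi(1)=3$, and $\varphi(c)=4c-2$ for $c\ge2$. The bound is attained for all $a$, $b$ and $c$. We also prove a linear stability bound for matroids whose chains of cyclic flats have any prescribed maximum length. As an application, we identify two minors, one of which occurs in every matroid that is far from being elementary split.
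\end{abstract}

\section{Introduction}

Split matroids originate in work of Joswig and Schr\"oter~\cite{JS} on subdivisions of the hypersimplex. B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{BKSYY} found a combinatorial form of this notion. Take subsets $H_1,\dots,H_q$ of a set $S$ and non-negative integers $\rho,\rho_1,\dots,\rho_q$ such that $\rho\le|S|$ and $|H_i\cap H_j|\le\rho_i+\rho_j-\rho$ for $i\ne j$. The sets $X$ with $|X|\le\rho$ and $|X\cap H_i|\le\rho_i$ for all $i$ are then the independent sets of a matroid, called an \textbf{elementary split matroid}. Paving matroids and connected split matroids are of this form. The main theorem of~\cite{BKSYY} says that a matroid has such a representation precisely when it has no minor isomorphic to
\[
N_0=U_{0,1}\oplus U_{1,2}\oplus U_{1,1}.
\]

This theorem says nothing about a matroid in which $N_0$ does occur. To measure how far such a matroid is from the class, we use the standard distance of matroid structure theory. If $e$ is neither a loop nor a coloop of a matroid $P$, then $P/e$ is an \textbf{elementary projection} of $P\backslash e$, and $P\backslash e$ is an \textbf{elementary lift} of $P/e$. We call either operation a \textbf{step}, and write $d(M)$ for the least number of steps that turn $M$ into an elementary split matroid.

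Our aim is to bound $d(M)$ optimally in terms of the minors of $M$.

\paragraph{Previous work.}
Cameron and Mayhew~\cite{CM} determined the five excluded minors for split matroids, and their list was derived in~\cite{BKSYY} from the single minor $N_0$. The hypergraph representation has since been used to compute valuative invariants~\cite{FS} and to bound exchange distances~\cite{BS}. Larger classes have also been considered. Drummond~\cite{Dr} studied matroids with no $U_{0,\ell}\oplus U_{k,k}$-minor. Knauer, Mart\'inez-Sandoval and Merino~\cite{KMM} studied the minor-closed classes obtained by bounding the length of chains of cyclic flats, in connection with the Merino--Welsh inequalities.

Lifts and projections are central to the structure theory of Geelen, Gerards and Whittle~\cite{GGW}. Two results about them are close to ours in spirit. Geelen and Nelson~\cite{GN} proved that a matroid with no $U_{k,2k}$-minor and no minor consisting of $k$ copies of $U_{1,2}$ is a bounded number of steps away from a direct sum of loops and coloops. Campbell et al.~\cite{CGH} proved that, for a planar multigraph $G$, a binary matroid either has a minor consisting of $k$ copies of $M(G)$ or is a low-rank perturbation of a binary matroid with no $M(G)$-minor. This covers $N_0$ qualitatively in the binary case. We know of no earlier bound of this type on $d(M)$ for general matroids.

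\paragraph{Our results.}
A \textbf{block matroid} is a matroid whose ground set is the union of two disjoint bases. The only one of rank $1$ is $U_{1,2}$, so the matroids
\begin{equation}\label{eq:obs}
U_{0,a+1}\oplus N\oplus U_{b+1,b+1},\qquad N\text{ a block matroid of rank }c+1,
\end{equation}
are enlarged versions of $N_0$. Put
\[
\varphi(0)=0,\qquad\varphi(1)=3,\qquad\varphi(c)=4c-2\quad\text{for }c\ge2.
\]
We prove that the maximum of $d(M)$ over all matroids with no minor of the form~\eqref{eq:obs} is exactly $a+b+\varphi(c)$ (Theorems~\ref{thm:main} and~\ref{thm:tight}). The theorem of~\cite{BKSYY} is the case $a=b=c=0$, and we use it in the proof. No connectivity or representability is assumed, and the bound does not depend on the rank or size of $M$.

Let $w(M)$ be the largest $k$ such that $M$ has a minor $U_{0,k}\oplus N\oplus U_{k,k}$ with $N$ a block matroid of rank $k$. In these terms,~\cite{BKSYY} shows that $d(M)=0$ if and only if $w(M)=0$. We obtain
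\[
w(M)\le d(M)\le6w(M)-2\qquad\text{if }w(M)\ge2,
\]
and $1\le d(M)\le5$ if $w(M)=1$. Both bounds are attained for every value of $w(M)$.

The phenomenon extends beyond split matroids. For every $h$, the distance from the matroids with no chain of $h+1$ nontrivial cyclic flats agrees, up to a factor depending only on $h$, with the size of the largest natural obstruction (Theorem~\ref{thm:height}). We do not determine the best factor for general $h$. Finally, using a theorem of Geelen and Nelson, we show that a matroid with large $d(M)$ has as a minor either the direct sum of $k$ copies of $N_0$ or $U_{0,k}\oplus U_{k,2k}\oplus U_{k,k}$.

\medskip

Section~\ref{sec:pre} fixes notation and translates excluded minors into rank conditions. The upper bound is proved in Section~\ref{sec:hyp}, and matching examples are built in Section~\ref{sec:tight}. Section~\ref{sec:height} treats longer chains of cyclic flats, and Section~\ref{sec:app} contains the applications.

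\section{Preliminaries}
\label{sec:pre}

We follow the terminology of~\cite{Ox}. Unless stated otherwise, $M$ is a matroid on a finite set $S$ with rank function $r$. The \textbf{nullity} and \textbf{corank} of a set $X$ are $\nu(X)=|X|-r(X)$ and $\kappa(X)=r(S)-r(X)$. The function $\nu$ is nondecreasing and supermodular. A set is \textbf{inner} if it is dependent and non-spanning. For $X\subseteq Y$, we write $[X,Y]=\{A\mid X\subseteq A\subseteq Y\}$ and $M[X,Y]=(M|Y)/X$.

A \textbf{cyclic flat} is a flat that is a union of circuits. It is inner if and only if it differs from $\emptyset$ and $S$. The \textbf{height} of $M$ is the maximum number of members in a chain of inner cyclic flats. Let $z(X)$ be the closure of the union of the circuits contained in $X$. This is a cyclic flat, it is monotone in $X$, and it satisfies $r(z(X))\le r(X)$ and $\nu(z(X))\ge\nu(X)$.

We use the following two results. The first is~\cite[Theorems~8 and~11]{BKSYY}, and the second is due to Sims~\cite{Si} and to Bonin and de~Mier~\cite{BM}.

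\begin{prop}\label{prop:split}
A matroid is elementary split if and only if it has no $N_0$-minor. In particular, duals and minors of elementary split matroids are elementary split.
\end{prop}

\begin{prop}\label{prop:cyclic}
Let $\cZ\subseteq2^S$ contain $\emptyset$ and be a lattice under inclusion. Let $r\colon\cZ\to\mathbb Z$ satisfy $r(\emptyset)=0$ and
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $0<r(Y)-r(X)<|Y-X|$ whenever $X\subsetneq Y$,
\item $r(X)+r(Y)\ge r(X\vee Y)+r(X\wedge Y)+|(X\cap Y)-(X\wedge Y)|$ for incomparable $X,Y$.
\end{enumerate}
Then $X\mapsto\min_{Z\in\cZ}\{r(Z)+|X-Z|\}$ extends $r$ to the rank function of a matroid whose family of cyclic flats is $\cZ$.
\end{prop}

For $X\subseteq Y$, the \textbf{diameter} $\delta(X,Y)$ is the maximum of $|B_1-B_2|$ over all bases $B_1,B_2$ of $M[X,Y]$. By the matroid union theorem~\cite[Section~11.3]{Ox}, the largest union of two bases of a matroid $N$ on $E$ has size $\min_{A\subseteq E}\{2r_N(A)+|E-A|\}$. Hence
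\begin{equation}\label{eq:diam}
\delta(X,Y)=\min_{A\in[X,Y]}\big\{(r(A)-r(X))+(\nu(Y)-\nu(A))\big\}.
\end{equation}
Let $C$ be the union of the circuits in $Y$, and take $A=X\cup C$. Then $\nu(A)=\nu(Y)$ and $r(A)-r(X)\le r(C)-r(X\cap C)$, so
\begin{equation}\label{eq:z}
\delta(X,Y)\le r(z(Y))-r(z(X)).
\end{equation}
Define
\[
g(A)=\nu(A)-r(A)+\frac{|A|}{|S|+1}.
\]
This function is supermodular, and sets of different sizes have different values. \emph{A maximizer of $g$ on $[X,Y]$ attains the minimum in~\eqref{eq:diam}.} Our uncrossing arguments with $g$ are in the style of the theory of principal partitions~\cite{KK}.

We call $M$ \textbf{$(a,b,c)$-thin} if $\delta(X,Y)\le c$ whenever $X\subseteq Y$, $\nu(X)>a$ and $\kappa(Y)>b$. We abbreviate $(0,0,c)$-thin to \textbf{$c$-thin}.

\begin{lem}\label{lem:thin}
A matroid is $(a,b,c)$-thin if and only if it has no minor of the form~\eqref{eq:obs}.
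\end{lem}
\begin{proof}
Given such a minor, let $X$ consist of the contracted elements and the $a+1$ loops, and let $Y$ be the union of $X$ and the ground set of $N$. Then $\nu(X)>a$, $\kappa(Y)>b$ and $M[X,Y]=N$.

Conversely, suppose that $\nu(X)>a$, $\kappa(Y)>b$ and $\delta(X,Y)>c$. By basis exchange, $M[X,Y]$ has bases $B_1,B_2$ with $|B_1-B_2|=c+1$. Choose a basis $I$ of $X$, a set $L\subseteq X-I$ of size $a+1$, and an independent set $K$ of $M/Y$ of size $b+1$. Contracting $I\cup(B_1\cap B_2)$ and restricting to $L\cup(B_1\triangle B_2)\cup K$ gives the required minor.
\end{proof}

Thus the $0$-thin matroids are the elementary split matroids, and the dual of a $c$-thin matroid is $c$-thin.

A matroid $M'$ on $S$ with rank function $r'$ is a \textbf{projection} (or quotient) of $M$, and $M$ is a \textbf{lift} of $M'$, if $r-r'$ is nondecreasing. Elementary projections are the case $r(S)-r'(S)=1$, and every projection is a composition of $r(S)-r'(S)$ elementary ones~\cite[Section~7.3]{Ox}. Duality exchanges lifts and projections. For $a\ge0$, the \textbf{Higgs lift} $X\mapsto\min\{|X|,r(X)+a\}$ is the rank function of a lift of $M$.

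\begin{lem}\label{lem:steps}
Let $M'$ arise from $M$ by $l$ elementary lifts and $p$ elementary projections. Then $r'=r+\lambda-\pi$ for nondecreasing functions $\lambda,\pi$ with $\lambda(\emptyset)=\pi(\emptyset)=0$, $\lambda(S)=l$ and $\pi(S)=p$. For $X\subseteq Y$, the sequence induces a subsequence of $\lambda(Y)-\lambda(X)$ lifts and $\pi(Y)-\pi(X)$ projections that turns $M[X,Y]$ into $M'[X,Y]$. Each of $\nu(X)$, $\kappa(X)$ and $\delta(X,Y)$ changes by at most $l+p$.
\end{lem}
\begin{proof}
One step adds to the rank function, or subtracts from it, a nondecreasing function $\varepsilon$ with $\varepsilon(\emptyset)=0$ and $\varepsilon(S)=1$. It acts on $M[X,Y]$ as a step of the same kind if $\varepsilon(Y)>\varepsilon(X)$, and leaves this minor unchanged otherwise. The expression in~\eqref{eq:diam} changes by $\pm\big((\varepsilon(A)-\varepsilon(X))-(\varepsilon(Y)-\varepsilon(A))\big)\in\{-1,0,1\}$. Summing over the steps proves the lemma.
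\end{proof}

For $h\ge0$, let $d_h(M)$ be the least number of steps that turn $M$ into a matroid of height at most $h$. Let $w_h(M)$ be the largest $k$ for which there is a chain $X_0\subseteq\dots\subseteq X_h$ with
\[
\nu(X_0)\ge k,\qquad\kappa(X_h)\ge k,\qquad\delta(X_{i-1},X_i)\ge k\quad\text{for }1\le i\le h.
\]

\begin{lem}\label{lem:w}
The height of $M$ is at most $h$ if and only if $w_h(M)=0$. Moreover, $w_h(M)\le d_h(M)$.
\end{lem}
\begin{proof}
If $X\subsetneq Y$ are cyclic flats, then $r(A)>r(X)$ for $A\in[X,Y]-\{X\}$ and $\nu(A)<\nu(Y)$ for $A\in[X,Y]-\{Y\}$, so $\delta(X,Y)\ge1$. Hence a chain of $h+1$ inner cyclic flats gives $w_h(M)\ge1$. Conversely, if $X_0,\dots,X_h$ shows that $w_h(M)\ge1$, then $z(X_0),\dots,z(X_h)$ are inner, and they are distinct by~\eqref{eq:z}. Finally, a step changes $w_h$ by at most one, by Lemma~\ref{lem:steps}.
\end{proof}

In particular, the elementary split matroids are the matroids of height at most $1$, and we have $d_1=d$ and $w_1=w$.

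\section{Hypergraph approximation}
\label{sec:hyp}

This section is devoted to the upper bound.

\begin{thm}\label{thm:main}
Let $a,b,c$ be non-negative integers. Suppose that $M$ has no minor $U_{0,a+1}\oplus N\oplus U_{b+1,b+1}$ with $N$ a block matroid of rank $c+1$. Then $d(M)\le a+b+\varphi(c)$.
\end{thm}

We need a way to produce lifts and projections, and a way to choose the hyperedges. For the former, we use a variant of Edmonds' construction of matroids from submodular functions~\cite{Ed}. The \textbf{slack} of $X$ with respect to $A$ is
\[
s(A,X)=r(A)+|X-A|-r(X)\ge0.
\]
It satisfies $s(A,X)\le s(A,Y)+s(Y,X)$. It equals $\nu(X)-\nu(A)$ if $A\subseteq X$, and $r(A)-r(X)$ if $X\subseteq A$. A \textbf{weight} is a function $\psi\colon2^S\to\mathbb Z\cup\{\infty\}$ with $\psi(\emptyset)=0$ and $r+\psi\ge0$. Put
\[
\hat\psi(X)=\min_{A\subseteq S}\{\psi(A)+s(A,X)\},\qquad
r_\psi(X)=r(X)+\hat\psi(X)=\min_{A\subseteq S}\{r(A)+\psi(A)+|X-A|\}.
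\]
For weights $\psi$ and $\chi$, write $\psi\succeq\chi$ if
\begin{equation}\label{eq:succ}
\psi(A)+\chi(B)\ge\hat\psi(A\cap B)+\hat\chi(A\cup B)\qquad\text{for all }A,B\subseteq S.
\end{equation}
Since $\hat\psi\le\psi$, the inequality is automatic when $A\subseteq B$. If $\psi=\chi$, it only has to be checked for incomparable sets.

\begin{lem}\label{lem:weight}
Let $\psi,\chi$ be weights with $\psi\succeq\psi$ and $\chi\succeq\chi$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $r_\psi$ is the rank function of a matroid $M_\psi$.
\item If $\psi\succeq\chi$, then $M_\chi$ is a projection of $M_\psi$.
\item If $Z$ is a cyclic flat of $M_\psi$, then $\psi(Z)<\psi(A)+s(A,Z)$ for every $A\ne Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The definition gives $r_\psi(\emptyset)=0$ and $r_\psi(X)\le r_\psi(Y)+|X-Y|$ for all $X,Y$. Suppose that $\psi\succeq\chi$, and let $A$ and $B$ attain the minima defining $r_\psi(X)$ and $r_\chi(Y)$. Counting element by element,
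\[
|X-A|+|Y-B|\ge|(X\cap Y)-(A\cap B)|+|(X\cup Y)-(A\cup B)|.
\]
Adding~\eqref{eq:succ} and the submodular inequality for $r(A)+r(B)$, we get
\[
r_\psi(X)+r_\chi(Y)\ge r_\psi(X\cap Y)+r_\chi(X\cup Y).
\]
With $\chi=\psi$ this proves (a), and with $Y\subseteq X$ it proves (b).

For (c), let $A$ attain the minimum defining $r_\psi(Z)$. An element of $Z-A$ would be a coloop of $M_\psi|Z$, and an element of $A-Z$ would be spanned by $Z$. So $Z$ is the only minimizer.
\end{proof}

The hyperedges will come from local maxima of $g$. An inner set $H$ is a \textbf{center} if $g(H)\ge g(Z)$ for every inner set $Z$ comparable with $H$.

\begin{lem}\label{lem:center}
Let $M$ be $c$-thin, and let $\cH$ be the family of centers $H$ with $\nu(H)>c$ and $\kappa(H)>c$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item For each $H\in\cH$ there is an integer $0\le j_H\le c$ such that $s(H,A)\le c-j_H$ for all dependent $A\subseteq H$, and $s(H,F)\le j_H$ for all non-spanning $F\supseteq H$.
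\item If $H,H'\in\cH$ are distinct, then $H\cap H'$ is independent and $H\cup H'$ is spanning.
\item Let $X\subseteq Y$ satisfy $\nu(X),\kappa(Y)>c$ and $\kappa(X),\nu(Y)>2c$. Then $s(H,X)\le c$ for some $H\in\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be any center, and let $A\subseteq H\subseteq F$ be inner sets. For $Z\in[A,F]$ we have $g(Z)\le g(Z\cap H)+g(Z\cup H)-g(H)\le g(H)$. So $H$ attains the minimum defining $\delta(A,F)$, and
\begin{equation}\label{eq:center}
(r(H)-r(A))+(\nu(F)-\nu(H))\le c.
\end{equation}
This proves (a), with $j_H$ the maximum of $\nu(F)-\nu(H)$ over the non-spanning sets $F\supseteq H$.

We turn to (b). If $H\cap H'$ is dependent, then~\eqref{eq:center} gives
\[
r(H\cup H')\le r(H)+r(H')-r(H\cap H')\le r(H)+c<r(S).
\]
If $H\cup H'$ is non-spanning, it gives
\[
\nu(H\cap H')\ge\nu(H)+\nu(H')-\nu(H\cup H')\ge\nu(H)-c>0.
\]
So if (b) fails, then $H\cap H'$ and $H\cup H'$ are both inner, and $g$ is at most $\min\{g(H),g(H')\}$ on each of them. By supermodularity, all four values of $g$ are equal. The four sets then have the same size, so $H=H'$.

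For (c), call $Z$ \emph{eligible} if $Z\cap X$ is dependent and $Z\cup Y$ is non-spanning. The set $X$ is eligible. Let $H$ be an eligible set maximizing $g$. We show that $H$ is a center.

Let $F\supseteq H$ be inner, and let $Z$ maximize $g$ on $[H\cap X,F]$. Thinness gives $r(Z)-r(H\cap X)\le c$, so $r(Z\cup Y)\le r(Y)+c<r(S)$. Thus $Z$ is eligible and $g(F)\le g(Z)\le g(H)$. Next, let $A\subseteq H$ be inner, and let $Z$ maximize $g$ on $[A,H\cup Y]$. Now $\nu(H\cup Y)-\nu(Z)\le c$, so $\nu(Z\cap X)\ge\nu(X)-c>0$. Again $Z$ is eligible, and $g(A)\le g(Z)\le g(H)$.

Apply~\eqref{eq:center} to $H\cap X$ and $H\cup Y$. It gives $\kappa(H)\ge\kappa(X)-c>c$ and $\nu(H)\ge\nu(Y)-c>c$, so $H\in\cH$. It also gives
\[
s(H,X)\le s(H,H\cap X)+s(H\cap X,X)\le r(H)-r(H\cap X)+\nu(H\cup X)-\nu(H)\le c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the case $a=b=0$. If $r(S)\le b$, we project to rank $0$ and are done. Otherwise, a Higgs lift followed by a truncation leads, in at most $a+b$ steps, to the rank function
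\[
\min\{|X|,\ r(X)+a,\ r(S)+a-b\}.
\]
If $X\subseteq Y$ are inner in the new matroid, then its rank function equals $r+a$ on $[X,Y]$, and in $M$ we have $\nu(X)>a$ and $\kappa(Y)>b$. By Lemma~\ref{lem:thin}, the new matroid is $c$-thin.

So assume that $M$ is $c$-thin. By Proposition~\ref{prop:split}, we may assume that $c\ge1$ and $r(S)\ge1$. Take $\cH$ and the numbers $j_H$ from Lemma~\ref{lem:center}, and put
\[
m=2c-1,\qquad\sigma=\min\{0,c-2\},
\]
so that $\varphi(c)=2m-\sigma$. Let $\psi_1$ be $-1$ on $S$ and $0$ elsewhere, and define
\[
\psi_2(A)=\begin{cases}0&\text{if }A=\emptyset,\\ m-1&\text{if }A=S,\\ m-j_H&\text{if $A$ is dependent and }A\subseteq H\in\cH,\\ m&\text{otherwise,}\end{cases}
\qquad
\psi_3(A)=\begin{cases}0&\text{if }A=\emptyset,\\ \sigma&\text{if }A=S,\\ c-1&\text{if }A\in\cH,\\ m&\text{otherwise.}\end{cases}
\]
These are weights, and $\psi_2$ is well defined by Lemma~\ref{lem:center}(b). The definitions and Lemma~\ref{lem:center}(a) give the following estimates.
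\begin{enumerate}[label=(E\arabic*)]\itemsep0em
\item Both $\hat\psi_2$ and $\hat\psi_3$ are at most $m$ everywhere, and at most $0$ on independent sets. On spanning sets, $\hat\psi_2\le m-1$ and $\hat\psi_3\le\sigma$.
\item If $X\subseteq H\subseteq Y$ with $H\in\cH$, then $\hat\psi_2(X),\hat\psi_3(X)\le m-j_H$ and $\hat\psi_3(Y)\le c-1+j_H$.
\item If $X\subseteq A\ne S$, then $\hat\psi_2(X)\le\psi_2(A)$. Also, $\hat\psi_3\le\psi_2$ everywhere.
\end{enumerate}
Note also that for $H,H'\in\cH$, either $j_H+j_{H'}\le m$ or $j_H=j_{H'}=c$. In the latter case, every dependent subset of $H$ spans $H$, and likewise for $H'$. We now verify~\eqref{eq:succ} for five pairs of weights.

\medskip\noindent
\emph{$\psi_1\succeq\psi_1$ and $\psi_2\succeq\psi_1$.} The first holds because $\hat\psi_1\le0$. For the second we may assume $B\ne S$. If $A\ne S$, use (E3) and $\hat\psi_1\le0$. If $A=S$, the right side is at most $m-1=\psi_2(S)$.

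\medskip\noindent
\emph{$\psi_2\succeq\psi_2$.} Let $A,B$ be incomparable. If one of them has weight $m$, use (E1) and (E3). Otherwise they are dependent, with $A\subseteq H$ and $B\subseteq H'$ for some $H,H'\in\cH$. If $H=H'$, use (E2). If $H\ne H'$, then $A\cap B$ is independent, and we need $2m-j_H-j_{H'}\ge\hat\psi_2(A\cup B)$. This is clear if $j_H+j_{H'}\le m$. Otherwise the left side is $m-1$ and $A\cup B$ is spanning, so (E1) applies.

\medskip\noindent
\emph{$\psi_3\succeq\psi_3$.} Let $A,B$ be incomparable. If neither lies in $\cH$, use (E1). If exactly one does, say it is $H$, then by (E2) the right side is at most $(m-j_H)+(c-1+j_H)$, which equals the left side. If both do, the right side is at most $0$ by Lemma~\ref{lem:center}(b) and (E1).

\medskip\noindent
\emph{$\psi_2\succeq\psi_3$.} We may assume $A\not\subseteq B$. If $B=\emptyset$, use (E3). If $\psi_3(B)=m$, use (E1) and (E3) when $A\ne S$; when $A=S$, the right side is at most $m+\sigma\le m$. It remains to consider $B=H\in\cH$.
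\begin{itemize}\itemsep0em
\item If $A=S$, the right side is at most $m+\sigma\le(m-1)+(c-1)$.
\item If $\psi_2(A)=m$, the right side is at most $m+c-1$ by (E2).
\item Otherwise $A$ is a dependent subset of some $H'\in\cH-\{H\}$. Then $A\cap H$ is independent, and we need $m-j_{H'}+c-1\ge\hat\psi_3(A\cup H)$. If $j_H+j_{H'}\le m$, this follows from (E2). If not, $A\cup H$ is spanning and it follows from (E1).
\end{itemize}

By Lemma~\ref{lem:weight}, we obtain matroids $M_i=M_{\psi_i}$. Here $M_1$ is the truncation of $M$ to rank $r(S)-1$, $M_2$ is a lift of $M_1$ of rank at most $r(S)+m-1$, and $M_3$ is a projection of $M_2$ of rank at least $r(S)+\sigma$. The total number of steps is at most $1+m+(m-1-\sigma)=\varphi(c)$.

It remains to show that $M_3$ has height at most $1$. Let $Z\notin\cH\cup\{\emptyset,S\}$ be a cyclic flat of $M_3$. Since $\psi_3(Z)=m=\max\psi_3$, Lemma~\ref{lem:weight}(c) gives, in the matroid $M$,
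\begin{equation}\label{eq:survive}
\nu(Z)\ge2c,\qquad\kappa(Z)\ge2c,\qquad s(H,Z)>c\ \text{ for }H\in\cH,\qquad s(A,Z)>0\ \text{ for }A\ne Z.
\end{equation}
Suppose that $X\subsetneq Y$ are inner cyclic flats of $M_3$. By~\eqref{eq:survive} and the definition of $\cH$, both are inner in $M$. They cannot both lie in $\cH$, by Lemma~\ref{lem:center}(b). Nor can exactly one of them, by Lemma~\ref{lem:center}(a) and~\eqref{eq:survive}. So both satisfy~\eqref{eq:survive}. From $s(Y,X)>0$ and $s(X,Y)>0$ we get $\kappa(X)>\kappa(Y)\ge2c$ and $\nu(Y)>\nu(X)\ge2c$. Lemma~\ref{lem:center}(c) now gives $H\in\cH$ with $s(H,X)\le c$, contradicting~\eqref{eq:survive}.
\end{proof}

\section{Tightness of the bound}
\label{sec:tight}

We next show that Theorem~\ref{thm:main} cannot be improved for any choice of the parameters.

\begin{thm}\label{thm:tight}
For all non-negative integers $a,b,c$, there is an $(a,b,c)$-thin matroid $M$ with $d(M)=a+b+\varphi(c)$.
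\end{thm}

The example combines a matroid that forces projections with its dual, which forces lifts.

\begin{lem}\label{lem:gadget}
For all $c\ge1$ and $n\ge3$ there is a $c$-thin matroid $F$ with the following property. Consider any sequence of fewer than $n$ steps that turns $F$ into an elementary split matroid.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $c\ge2$, the sequence contains at least $2c-1$ projections.
\item If $c=1$, it has at least two steps, and if it has exactly two, then the second is a projection.
\end{enumerate}
\end{lem}
\begin{proof}
We define $F$ by Proposition~\ref{prop:cyclic}, with $\emptyset$ and the ground set $S$ among the cyclic flats. Call a set \emph{large} if it has $n+6c$ elements.

For $c\ge2$, let $S$ be the disjoint union of large sets $A,B_0,\dots,B_{c-1},B'_0,\dots,B'_{c-1}$. Put $X_t=B_0\cup\dots\cup B_t$ for $t<c$ and $X_c=X_{c-1}\cup A$. Define $X'_0,\dots,X'_c$ in the same way from the sets $B'_t$. The nonempty cyclic flats and their ranks are
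\[
r(A)=2c,\qquad r(X_t)=r(X'_t)=2c+t\quad(0\le t\le c),\qquad r(S)=4c.
\]
Condition (b) of Proposition~\ref{prop:cyclic} holds with equality for $X_c,X'_c$. Every other incomparable pair is disjoint and has rank sum at least $r(S)$.

For $c=1$, let $S$ be the disjoint union of large sets $A_i,B_i$ for $i=1,2,3$ and two-element sets $P_{12},P_{13},P_{23}$. Let $H_i$ be the union of $A_i$, $B_i$ and the two sets $P_{jk}$ with $i\in\{j,k\}$. The nonempty cyclic flats and their ranks are
\[
r(A_i)=3,\qquad r(H_i)=4,\qquad r(S)=6.
\]
Condition (b) holds with equality for $H_i,H_j$. Again, every other incomparable pair is disjoint and has rank sum at least $r(S)$.

In both cases the sets form a lattice, and the difference of two distinct nested members contains a large set. So condition (a) holds, and the nullities of distinct nested cyclic flats differ by at least $n$. The ranks of the inner cyclic flats differ by at most $c$, so $F$ is $c$-thin by~\eqref{eq:z}.

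Let $F'$ be the elementary split matroid reached by the sequence, and write $r'=r+\lambda-\pi$ as in Lemma~\ref{lem:steps}. Then
\begin{equation}\label{eq:pi}
U\subseteq W\text{ and }r'(U)=r'(W)\quad\text{imply}\quad\pi(W)-\pi(U)\ge r(W)-r(U).
\end{equation}

\emph{Claim. If $U\subseteq V$ are nonempty cyclic flats of $F$ and $V$ is non-spanning in $F'$, then there is $W\in[U,V]$ with $r(W)=r(V)$ and $r'(W)=r'(U)$. In particular, $\pi(V)-\pi(U)\ge r(V)-r(U)$.}

Indeed, $U$ is dependent in $F'$ because $\nu(U)\ge n$. As $F'$ is $0$-thin, \eqref{eq:diam} gives $W\in[U,V]$ with $r'(W)=r'(U)$ such that $W$ and $V$ have the same nullity in $F'$. Hence
\[
\nu(V)-\nu(z(W))\le\nu(V)-\nu(W)\le\lambda(S)<n.
\]
This forces $z(W)=V$, so $r(W)=r(V)$. The last assertion follows from~\eqref{eq:pi}.

\medskip
We prove (a). Suppose that $X_c$ is spanning in $F'$, and let $t$ be the least index such that $X_t$ is spanning in $F'$. By~\eqref{eq:pi}, $\pi(S)-\pi(X_t)\ge2c-t$. If $t\ge1$, the claim also gives $\pi(X_{t-1})\ge t-1$. In either case $\pi(S)\ge2c-1$. The same holds if $X'_c$ is spanning in $F'$. If neither is spanning, apply the claim to $A\subseteq X_c$ and $A\subseteq X'_c$ to get sets $W$ and $W'$. Then $r'(W\cup W')=r'(A)$ and $r(W\cup W')=r(X_c\cup X'_c)=4c$, so $\pi(S)\ge2c$ by~\eqref{eq:pi}.

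If (b) fails, then the sequence contains no projection except possibly its first step. Thus $\pi(S)\le1$ and $r-\pi$ is a matroid rank function. Since $\kappa(H_i)=2$, no $H_i$ is spanning in $F'$. The claim for $A_i\subseteq H_i$ gives $\pi(H_i)=1$. If $U,V$ is a modular pair of $F$ with $\pi(U)=\pi(V)=1$, then the submodularity of $r-\pi$ gives $\pi(U\cap V)=1$. The pairs $H_1,H_2$ and $H_1,H_3$ are modular, so $\pi(P_{12})=\pi(P_{13})=1$. But $P_{12}\cup P_{13}$ is independent in $F$, so $P_{12},P_{13}$ is a modular pair as well. This gives $\pi(\emptyset)=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:combine}
Any two $c$-thin matroids are minors of a common $c$-thin matroid.
\end{lem}
\begin{proof}
Let $G_1,G_2$ be $c$-thin, with disjoint ground sets $E_1,E_2$ and ranks $\rho_1,\rho_2$. Take new disjoint sets $C_1,C_2$ with $|C_1|=\rho_2$ and $|C_2|=\rho_1$. Let $\tilde G_i$ be the matroid on $E_i\cup C_i$ with rank function
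\[
\min\{|X|,\ r_{G_i}(X\cap E_i)+|C_i|\}.
\]
This is a Higgs lift of $G_i$ with $C_i$ added as loops. It has rank $\rho_1+\rho_2$, and $\tilde G_i/C_i=G_i$. Let $G$ be the truncation of $\tilde G_1\oplus\tilde G_2$ to rank $\rho_1+\rho_2$. Then $G_1$ and $G_2$ are minors of $G$.

Let $X\subseteq Y$ be inner in $G$. The truncation does not affect $Y$, so we may assume that $X\cap(E_1\cup C_1)$ is dependent in $\tilde G_1$. Dependent sets of $\tilde G_i$ have rank at least $|C_i|$, whereas $Y$ has rank less than $|C_1|+|C_2|$. Hence $Y\cap(E_2\cup C_2)$ is independent. The rank formula also shows that $X\cap E_1$ is dependent and $Y\cap E_1$ is non-spanning in $G_1$, and that $G[X,Y]$ is $G_1[X\cap E_1,Y\cap E_1]$ with loops and coloops added. Its diameter is therefore at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix $n>a+b+\varphi(c)$. The matroid $G_0=U_{n,2n}\oplus U_{n,2n}$ is $0$-thin by~\eqref{eq:z}. By Lemma~\ref{lem:combine}, there is a $c$-thin matroid $G$ that has $G_0$ as a minor and, if $c\ge1$, also has as minors the matroid $F$ of Lemma~\ref{lem:gadget} and its dual.

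We claim that $d(G)\ge\varphi(c)$. Let $c\ge1$, and suppose that a shorter sequence turns $G$ into an elementary split matroid. By Lemma~\ref{lem:steps} and Proposition~\ref{prop:split}, it induces such sequences for $F$ and $F^*$. If $c\ge2$, it must contain $2c-1$ projections and $2c-1$ lifts. If $c=1$, it must have two steps, and the second must be both a projection and a lift. Both conclusions are impossible.

Let $M=U_{0,a}\oplus G\oplus U_{b,b}$ on ground set $S$, and let $L$ and $E$ be the ground sets of the first two summands. If $X\subseteq Y$, $\nu(X)>a$ and $\kappa(Y)>b$, then $X\cap E$ and $Y\cap E$ are inner in $G$. Hence $M$ is $(a,b,c)$-thin.

Suppose that $t<a+b+\varphi(c)$ steps turn $M$ into an elementary split matroid $M'$, and write $r'=r+\lambda-\pi$. The $G_0$-minor provides sets $C\subseteq Z\subseteq D\subseteq E$ with $\delta(C,Z)=\delta(Z,D)=n$. In particular, $\nu(Z)\ge n$ and $\kappa(Z\cup L)\ge n$. As $t<n$, Lemma~\ref{lem:steps} shows that in $M'$ the set $Z$ is dependent, the set $Z\cup L$ is non-spanning, and both $[C\cup L,Z\cup L]$ and $[Z,D]$ have positive diameter. Since $M'$ is $0$-thin, $C\cup L$ is independent and $D$ is spanning in $M'$. It follows that
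\[
\lambda(L)\ge a\qquad\text{and}\qquad\pi(S)-\pi(L\cup E)\ge b.
\]
So at most $t-a-b<\varphi(c)$ of the steps act on $M[L,L\cup E]=G$, and they make it elementary split. This contradicts the claim. Equality now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Longer chains of cyclic flats}
\label{sec:height}

Uniform matroids have height $0$, and elementary split matroids have height at most $1$. Linear stability holds at every level of this hierarchy.

\begin{thm}\label{thm:height}
For every $h\ge0$ and every matroid $M$,
\[
w_h(M)\le d_h(M)\le(4h+7)\,2^{h+4}\,w_h(M).
\]
\end{thm}
\begin{proof}
Put $k=w_h(M)$. By Lemma~\ref{lem:w}, it suffices to prove the upper bound for $k\ge1$. There is no chain of $h+3$ sets in which all consecutive pairs have diameter greater than $k$. Indeed, $\delta(X,Y)\le\min\{\nu(Y),\kappa(X)\}$, so the $h+1$ middle members of such a chain would give $w_h(M)>k$.

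Call $X$ \textbf{$k$-closed} if $g(Y)<g(X)$ for all $Y\supsetneq X$ with $r(Y)\le r(X)+k$. Call it \textbf{$k$-open} if $g(Y)<g(X)$ for all $Y\subsetneq X$ with $\nu(Y)\ge\nu(X)-k$. We will use the inequality
\[
g(A)\le g(A\cap Y)+g(A\cup Y)-g(Y).
\]
For $X\subseteq Y\subseteq Z$, it shows that if $g$ is maximized at the top of both $[X,Y]$ and $[Y,Z]$, then it is maximized at the top of $[X,Z]$. The same is true with bottom in place of top.

\medskip\noindent
\emph{Closure and interior.} Start from $Y_0=X$. While $Y_i$ is not $k$-closed, let $Y_{i+1}$ maximize $g$ among the supersets of $Y_i$ of rank at most $r(Y_i)+k$. Then $g(Y_{i+1})>g(Y_i)$, and $Y_{i+1}$ maximizes $g$ on $[Y_i,Y_{i+1}]$. Hence $Y_{i+2}$ maximizes $g$ on $[Y_i,Y_{i+2}]$, and
\[
\delta(Y_i,Y_{i+2})=r(Y_{i+2})-r(Y_i)>k
\]
by the choice of $Y_{i+1}$. So the process stops after at most $2h+3$ rounds, at a $k$-closed set $X^+$ with $s(X^+,X)\le(2h+3)k$.

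Every $k$-closed set $V\supseteq X$ contains $X^+$. To see this, suppose that $Y_i\subseteq V$. Then $r(V\cup Y_{i+1})\le r(V)+k$ and
\[
g(V\cup Y_{i+1})\ge g(V)+g(Y_{i+1})-g(V\cap Y_{i+1})\ge g(V),
\]
so $Y_{i+1}\subseteq V$. Consequently, intersections of $k$-closed sets are $k$-closed.

Now run the process downwards, each time maximizing $g$ among the subsets whose nullity is smaller by at most $k$. By the same argument, it stops at a $k$-open set $X^-\subseteq X$ with $s(X^-,X)\le(2h+3)k$, and $X^-$ maximizes $g$ on $[X^-,X]$.

If $X$ is $k$-closed, then so is $X^-$. Indeed, let $Y\supseteq X^-$ satisfy $r(Y)\le r(X^-)+k$ and $g(Y)\ge g(X^-)$. Then $r(X\cup Y)\le r(X)+k$, and $g(X\cup Y)\ge g(X)$ because $g(X\cap Y)\le g(X^-)\le g(Y)$. Thus $Y\subseteq X$, which gives $g(Y)=g(X^-)$ and $Y=X^-$.

\medskip\noindent
\emph{The hypergraph.} Let $\cL^\circ$ consist of the sets that are $k$-closed and $k$-open and have nullity and corank greater than $k$. If $U\subsetneq V$ belong to $\cL^\circ$, then $\delta(U,V)>k$, since otherwise a maximizer of $g$ on $[U,V]$ would equal both $U$ and $V$. Hence chains in $\cL^\circ$ have at most $h$ members. Put $\cL=\cL^\circ\cup\{\emptyset,S\}$ and $q=(4h+7)k$. Then:
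\begin{enumerate}[label=(L\arabic*)]\itemsep0em
\item for every $X\subseteq S$ there is $H\in\cL$ with $s(H,X)\le q$;
\item for all $H,H'\in\cL$ there is $U\in\cL$ with $U\subseteq H\cap H'$ and $s(U,H\cap H')\le q$.
\end{enumerate}
For (L1), take $(X^+)^-$. If its nullity is at most $k$, replace it by $\emptyset$; otherwise, if its corank is at most $k$, replace it by $S$. The replacement increases the slack by at most $k$. Property (L2) is trivial for comparable sets. For incomparable sets take $(H\cap H')^-$, replaced by $\emptyset$ if its nullity is at most $k$.

\medskip\noindent
\emph{The weights.} Put $\ell(\emptyset)=0$ and $\ell(S)=h+1$. For $H\in\cL^\circ$, let $\ell(H)$ be the maximum size of a chain in $\cL^\circ$ with largest member $H$. The function
\[
f(H)=2q\big(2^{h+1}-2^{h+1-\ell(H)}\big)
\]
is increasing on $\cL$ and satisfies
\begin{equation}\label{eq:f}
2f(H)\ge f(U)+f(S)+2q\qquad\text{for all }U\subsetneq H\text{ in }\cL.
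\end{equation}
Define weights $\psi$ and $\chi$ by
\[
\psi(A)=\min\{2f(H)\mid A\subseteq H\in\cL\},\qquad
\chi(A)=\begin{cases}f(A)&\text{if }A\in\cL,\\ \infty&\text{otherwise.}\end{cases}
\]
We have $\hat\psi\le2f(S)$, and $\hat\chi\le f(S)+q$ by (L1). Let $H,H',U$ be as in (L2). Then $\hat\chi(H\cap H')\le f(U)+q$. For every $X\subseteq H\cap H'$, the supermodularity of $\nu$ gives
\[
\hat\psi(X)\le\psi(X\cap U)+\nu(X)-\nu(X\cap U)\le2f(U)+q.
\]
If $H,H'$ are incomparable, averaging~\eqref{eq:f} over these two sets gives $f(H)+f(H')\ge f(U)+f(S)+2q$. This proves $\chi\succeq\chi$.

To prove $\psi\succeq\psi$, let $H\supseteq A$ and $H'\supseteq B$ attain the minima defining $\psi(A)$ and $\psi(B)$. If $H,H'$ are comparable, then $A\cap B$ lies in the smaller and $A\cup B$ in the larger, which gives~\eqref{eq:succ}. Otherwise,
\[
\psi(A)+\psi(B)\ge2f(U)+2f(S)+4q\ge\hat\psi(A\cap B)+\hat\psi(A\cup B).
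\]
To prove $\psi\succeq\chi$, let $H$ be as before and let $B=H'\in\cL$ with $A\not\subseteq H'$. Then $U\subsetneq H$, and~\eqref{eq:f} together with $f(H')\ge f(U)$ gives
\[
\psi(A)+\chi(H')=2f(H)+f(H')\ge(2f(U)+q)+(f(S)+q)\ge\hat\psi(A\cap H')+\hat\chi(A\cup H').
\]
Finally, $\psi\succeq0$ because $\psi$ is nondecreasing, and the zero weight defines $M$ itself.

By Lemma~\ref{lem:weight}, both $M$ and $M_\chi$ are projections of $M_\psi$. Their ranks are at least $r(S)$, and the rank of $M_\psi$ is at most $r(S)+2f(S)$. So $M_\chi$ is reached from $M$ in at most $4f(S)<2^{h+4}q$ steps. By Lemma~\ref{lem:weight}(c), all cyclic flats of $M_\chi$ lie in $\cL$, so its height is at most $h$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:w}, the linear dependence on $w_h(M)$ is necessary. The factor in Theorem~\ref{thm:height} has not been optimized, and we do not know whether it must grow exponentially with $h$.
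\end{rem}

\section{Applications}
\label{sec:app}

We conclude with two consequences of Theorems~\ref{thm:main} and~\ref{thm:tight}.

\subsection{Distance from elementary split matroids}

Taking the three parameters equal gives an approximate min-max relation with optimal constants.

\begin{cor}\label{cor:minmax}
Every matroid $M$ with $w(M)=k$ satisfies $k\le d(M)\le2k+\varphi(k)$. The upper bound equals $5$ for $k=1$ and $6k-2$ for $k\ge2$. Both bounds are attained for every $k$.
\end{cor}
\begin{proof}
The matroid $M$ is $(k,k,k)$-thin, so the inequalities follow from Lemma~\ref{lem:w} and Theorem~\ref{thm:main}. Theorem~\ref{thm:tight} gives a matroid with $w\le k$ and $d=2k+\varphi(k)$. It has $w=k$ because $2k+\varphi(k)$ is strictly increasing in $k$. For the lower bound, $U_{0,k}\oplus U_{k,2k}\oplus U_{k,k}$ has $w\ge k$, and $k$ projections turn it into the elementary split matroid $U_{0,2k}\oplus U_{k,2k}$.
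\end{proof}

\begin{rem}
Along any ordering of $S$, a step changes exactly one increment of the rank function, so it adds one element to the greedy basis or removes one from it. Hence, for every matroid $M$ with $w(M)\ge1$, a single hypergraph representation reproduces the greedy bases of $M$ for all orderings, up to a symmetric difference of fewer than $6w(M)$ elements.
\end{rem}

\subsection{Unavoidable minors}

Write $kN$ for the direct sum of $k$ copies of $N$, and put $R(k)=4^{k(k4^k)^k}$. The following is a special case of a theorem of Geelen and Nelson~\cite[Theorem~3.5]{GN}.

\begin{prop}\label{prop:GN}
For $k\ge2$, every block matroid of rank at least $R(k)$ has a $U_{k,2k}$-minor or a $kU_{1,2}$-minor.
\end{prop}

With it, the obstructions~\eqref{eq:obs} reduce to two explicit families.

\begin{thm}\label{thm:unavoidable}
Let $k\ge2$. Every matroid $M$ has a $kN_0$-minor, has a $U_{0,k}\oplus U_{k,2k}\oplus U_{k,k}$-minor, or satisfies $d(M)\le2k+4R(k)$. Each of the two minors forces $d(M)\ge k$. Consequently, $d$ is bounded on a minor-closed class if and only if the class omits both of these matroids for some $k$.
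\end{thm}
\begin{proof}
If $M$ is $(k-1,k-1,R(k)-1)$-thin, then Theorem~\ref{thm:main} gives the bound on $d(M)$. Otherwise $M$ has a minor $U_{0,k}\oplus N\oplus U_{k,k}$ with $N$ a block matroid of rank $R(k)$. Applying Proposition~\ref{prop:GN} to $N$ gives one of the two minors, since $kN_0=U_{0,k}\oplus kU_{1,2}\oplus U_{k,k}$. Each of them forces $w(M)\ge k$, and hence $d(M)\ge k$.
\end{proof}

Neither family can be dropped. The matroids $kN_0$ have no $U_{2,4}$-minor, and the matroids $U_{0,k}\oplus U_{k,2k}\oplus U_{k,k}$ have no $2U_{1,2}$-minor.

\end{document}
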